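\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\lk}{{\rm lk}}

\begin{document}

\title{Persistently foliar arborescent knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nontrivial prime arborescent knot has a persistently laminar branched surface if and only if it is not equivalent to a $(2,n)$ torus knot or a $(-2,3,n)$ pretzel knot with $n\geq 3$. This is the sharp form of Wu's theorem on Montesinos knots. The branched surfaces are co-oriented and lead to taut foliations, so the L-space knot conjecture holds for all arborescent knots. The construction also applies to every knot which contains two disjoint essential Montesinos tangles.
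\end{abstract}

\section{Introduction}

A lamination which survives every Dehn surgery on a knot gives information about all the surgered manifolds at once. Write $E(K)$ for the exterior of a knot $K\subset S^3$ and $K(s)$ for the result of surgery along the slope $s$. A branched surface in $E(K)$ is {\it persistently laminar\/} if it is laminar, in the sense of Li [Li1], in $K(s)$ for every non-meridional $s$. The knot is {\it persistently foliar\/} if, for every non-meridional real slope $s$, there is a co-oriented taut foliation of $E(K)$ meeting the boundary transversely in lines of slope $s$. For rational $s$ such a foliation extends to $K(s)$, which is then not an L-space [OS1, Bo, KR]. The {\it L-space knot conjecture\/} of Delman and Roberts [DR2, DR3] predicts that a knot is persistently foliar exactly when it has no nontrivial L-space or reducible surgery.

Building on work of Delman [De1, De2], Wu [Wu2, Theorem 6.6] found a persistently laminar branched surface for every Montesinos knot which is not 2-bridge, except for those equivalent to $K(1/q_1,1/q_2,1/q_3,-1)$ with $q_i>0$ and $q_1$ even. His branched surfaces need not be co-orientable. We find the exact set of exceptions, for all arborescent knots, and for foliations as well as laminations.

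\bigskip\noindent{\bf Theorem 6.1} {\em For a nontrivial prime arborescent knot $K$ the following are equivalent.

(1) $K$ has a persistently laminar branched surface.

(2) $K$ is persistently foliar.

(3) No nontrivial surgery on $K$ is an L-space.

(4) $K$ is not equivalent to the $(2,n)$ torus knot or the $(-2,3,n)$ pretzel knot for any odd $n\geq3$.

When these hold, the branched surface in (1) can be chosen co-oriented.}
\bigskip

Parts of this were known or announced. The equivalence of (3) and (4) is due to Lidman--Moore, Baker--Moore and Lidman--Moore--Zibrowius [LM, BM, LMZ]. Delman and Roberts [DR1] announced in 2017 that alternating knots and Montesinos knots without L-space surgeries are persistently foliar, so priority for the Montesinos case is theirs. We have not seen their proof and do not use it. Lyu [Ly] proved the conjecture for $(1,1)$ knots, which include the knots of Proposition 5.2. Wu [Wu1] showed that all nontrivial surgeries on arborescent knots with an essential Conway sphere are laminar. Santoro [Sa] proved (2) for knots given by a weighted tree with more than one vertex, all of whose weights have absolute value at least 2 and one of them at least 3.

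The main new point is that (2) holds for all arborescent knots with an essential Conway sphere. It comes from a result in which the rest of the knot is arbitrary. Call a tangle in $K$ {\it essential\/} if its boundary sphere is incompressible in $E(K)$.

\bigskip\noindent{\bf Theorem 4.3} {\em A knot which contains two disjoint essential Montesinos tangles of length 2 has a co-oriented persistently laminar branched surface and is persistently foliar.}
\bigskip

Corollary 6.2 also shortens Wu's list of Montesinos knots for which no {\it genuine\/} persistently laminar branched surface was known. We do not settle that question completely, nor the case of a general knot with an essential Conway sphere.

Several ingredients are borrowed. The edge and channel surfaces come from Hatcher--Thurston [HT] and Delman, in the form given by Wu. Deleting one wall of a channel and gluing two such pieces is Wu's construction in [Wu2, Section 8]. Co-oriented spines with meridional cusps are used as in [DR2, Du]. Proposition 5.2 drills crossing circles, as in [Sa], and refills them by Li's method [Li2].

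The paper is organized as follows. Section 2 reduces the problem to finding a suitable 2-complex which meets $\bdd E(K)$ in meridians of both co-orientations. Section 3 builds such complexes in rational tangles. Section 4 combines them in Montesinos tangles, proves Theorem 4.3, and recovers Wu's theorem with co-orientations. Section 5 treats his exceptional family, and Section 6 proves the main theorem.

Two knots are {\it equivalent\/} if they agree up to mirror image. We write $T(r)$ for the rational tangle of slope $r$. The Montesinos knot $K(r_1,r_2,r_3,n)$ is the cyclic sum of the $T(r_i)$ and $T(n)$. Put $\Delta(p/q,p'/q')=|pq'-p'q|$. Coordinates on a tangle may be changed by any element of $GL_2(\mathbb Z)$, since nothing will depend on the orientation of $S^3$.

\section{Co-oriented branched surfaces and frames}

See [GO, Li1] for branched surfaces and [Ga] for sutured manifolds. Let $X$ be a branched complex [Wu2, Definition 2.3] in a 3-manifold, and choose a co-orientation for each sector. Three local regions meet along a branch curve, and the co-orientations compare each two of them. We call $X$ {\it co-oriented\/} if the resulting order is never cyclic. The four local regions at a singular point are then linearly ordered too, so $X$ smooths to a co-oriented branched surface.

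Along a branch curve the cusp lies in the middle region. The sink direction points into the sector between the lowest and the highest region, and we say that the other two sectors {\it flow into\/} it. Each complementary region is a sutured manifold. Its sutures are the cusps, and $R_+$ is the part of the boundary where the co-orientation points inward.

Suppose a surface $D$ is attached to one side of a surface $S$ along a curve, its {\it foot}. There are two cases.

(a) The co-orientation of $S$ does not change across the foot. Then both co-orientations of $D$ are allowed, $D$ flows into $S$, and the cusp lies in one of the two corners next to $D$. Attaching a co-oriented surface properly embedded in a region in this way performs a sutured manifold decomposition.

(b) The co-orientation of $S$ changes across the foot. Then exactly one co-orientation of $D$ is allowed, both halves of $S$ flow into $D$, and the cusp lies on the side of $S$ away from $D$. Following Wu, we call the foot a {\it diamond edge}.

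\begin{defn}
A closed co-oriented branched surface $\Sigma\subset S^3-K$ is {\it persistent\/} if it satisfies the following.

(P1) The region containing $K$ is a tubular neighborhood of $K$, and its sutures are a nonempty set of meridians.

(P2) Every other region is taut, and has connected boundary and at least one suture.

(P3) There is no sink disk and no trivial bubble.

(P4) No nonempty compact surface in $N(\Sigma)$ is transverse to the $I$-fibers and has its boundary, possibly empty, in $\bdd_vN(\Sigma)$.
\end{defn}

A surface as in (P4) gives nonnegative weights $w$ to the sectors. If $S_1,S_2$ flow into $S$ along a branch curve, then $w(S)\geq w(S_1)+w(S_2)$, with equality unless the surface has boundary on that cusp.

We use two theorems. By Li [Li1, Theorem 1], a laminar branched surface in a closed orientable 3-manifold fully carries an essential lamination. By Gabai [Ga, Theorems 4.2 and 5.1], a region as in (P2) has a co-oriented foliation which is tangent to $R_\pm$ and transverse to the suture annuli, with no Reeb annuli there, and in which every leaf meets a closed transversal or a transverse arc from $R_+$ to $R_-$. The next lemma is the usual meridional cusp argument; compare [DR2].

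\begin{lemma}
If $\Sigma$ is persistent, then it is persistently laminar and $K$ is persistently foliar.
\end{lemma}

\begin{proof}
Nontrivial surgery turns the region in (P1) into a solid torus whose sutures are homotopically nontrivial, so all regions are taut. They contain no monogons because $\Sigma$ is co-oriented, and (P4) excludes carried spheres and tori. With (P3) this shows that $\Sigma$ is laminar in every $K(s)$.

Hence $\Sigma$ fully carries a lamination $\Lambda$. After thickening leaves we may assume $\bdd_hN(\Sigma)\subset\Lambda$. Cutting $N(\Sigma)$ along $\Lambda$ gives products $F\times I$. By (P4) no leaf of $\Lambda$ and no base $F$ is compact.

Let $s$ be a non-meridional real slope. Remove a thin tube about $K$ from the region in (P1). Foliate the resulting $T^2\times I$ by (lines of slope $s$)${}\times I$, and spin the leaves along the annuli $R_\pm$. Give the other regions Gabai's foliations. Each suture annulus now carries the suspension of a homeomorphism of $I$. Each $F$ is noncompact and has finitely many boundary circles, so these circles represent part of a free basis of $\pi_1F$. The suspensions therefore extend over $F\times I$, and we obtain a co-oriented foliation of $E(K)$ with boundary slope $s$.

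A closed leaf would lie inside a region $W$ as in (P2). It separates $S^3$, so it meets no closed transversal, and it meets a transverse arc from $R_+$ to $R_-$ exactly once. This is impossible since $\bdd W$ is connected. Thus every leaf is noncompact or meets $\bdd E(K)$, and so meets a closed transversal.
\end{proof}

\begin{lemma}
Let $W\subset S^3$ be a sutured manifold with connected boundary and at least one suture. Suppose no suture bounds a disk in $W$, and $\chi(R_+)=\chi(R_-)\geq-2$. Then either $W$ is taut, or $\chi(R_\pm)=-2$ and the sutures bound a union of disjoint annuli in $W$.
\end{lemma}

\begin{proof}
$W$ is irreducible by Alexander's theorem. If one of $R_\pm$ is compressible or not norm minimizing, then the sutures bound an oriented surface $S$ without spheres or disks such that $\chi(S)>\chi(R_\pm)$. Both Euler characteristics have the parity of the number of sutures, and $\chi(S)\leq0$. Hence $\chi(R_\pm)=-2$ and $\chi(S)=0$.
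\end{proof}

\begin{defn}
Orient $K$ and put $Q=\bdd E(K)$. A {\it frame\/} is a co-oriented branched complex $X$, properly embedded in $E(K)$, such that $\bdd X$ consists of disjoint meridians and at most one spanning arc in each annulus between consecutive meridians.

A meridian along which the co-orientation is constant is a {\it hoop}. It is {\it positive\/} if it is co-oriented in the direction of $K$, and {\it negative\/} otherwise. A sector with a spanning arc on its boundary is a {\it wall}. The frame {\it drains\/} if every sector is a wall, or is joined to one by a sequence of sectors each flowing into the next.
\end{defn}

The graph $\bdd X$ cuts $Q$ into {\it faces}. A meridian has at most two vertices, and if it is not a hoop then its co-orientation changes at both. By (a) and (b), a disk face therefore has exactly two cusp points on its boundary, one at each end. We join them by an arc of suture. An annular face lies between two hoops. We give it a meridional suture if they have the same sign, and no suture otherwise. The regions of $X$ in $E(K)$ are now sutured manifolds. We call $X$ {\it taut\/} if each of them meets $Q$ and satisfies (P2).

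\begin{prop}
If $K$ has a taut frame which drains and has hoops of both signs, then $K$ has a persistent branched surface.
\end{prop}

\begin{proof}
Let $\Sigma=X\cup Q$, and co-orient $Q$ by the following rule.

\smallskip
$(*)$ A face points out of $N(K)$ if the last hoop before it is positive, and into $N(K)$ if that hoop is negative.
\smallskip

Away from the hoops, $X$ is attached to $Q$ as in (a). At a hoop, $X$ and the following face both point into the region between them, or both point out of it. So the order is not cyclic. If the previous hoop has the opposite sign, then both faces flow into $X$, and there is a meridional cusp inside $N(K)$. Otherwise $X$ and the preceding face flow into the following face. This gives (P1). The sutures of the other regions are isotopic to those described above, which gives (P2).

Every face flows forward, either across a hoop or across one of the two halves of a meridian which is not a hoop. After finitely many such steps we reach $X$. Every wall flows into $Q$, so there is no sink disk. A region which meets $Q$ either contains a meridian of $K$ or touches both sides of a wall, so it does not give a trivial bubble. This proves (P3).

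The same face lies on both sides of a spanning arc. The weight inequality along that arc forces the wall to have weight 0. Every sector of $\Sigma$ leads to a wall, so all weights vanish, and (P4) holds.
\end{proof}

\section{Co-oriented channels}

On a sphere with four holes, each slope $v=p/q$ determines a closed curve and a pair of disjoint arcs [HT]. The {\it parity\/} of $v$ is $(p,q)$ mod 2, and it determines which holes the arcs join. Two slopes are {\it adjacent\/} if $\Delta=1$. The slopes adjacent to $v$ have the two parities other than that of $v$.

\begin{defn}
A {\it step\/} from $v$ to $v'$ is of one of two kinds.

(1) An {\it edge\/} has $\Delta(v,v')=1$. Its direction at $v$ is $v'$, and its direction at $v'$ is $v$.

(2) A {\it channel\/} has $\Delta(v,v')=2$. Its directions at $v$ and at $v'$ are each chosen freely from the two slopes adjacent to both.

A path of steps $v_0,\dots,v_n$ is {\it allowable\/} if the two directions at each interior vertex are distinct and have the same parity.
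\end{defn}

Given such a path $\gamma$, we build a complex $X(\gamma)$ in the exterior of $T(v_0)$. Take nested level spheres $P_1,\dots,P_n$, one for each step. Inside $P_1$ take the two disks between the strings and the arcs of slope $v_0$. Between $P_i$ and $P_{i+1}$ take the two vertical bands over the arcs of slope $v_i$. Outside $P_n$ take the two bands of slope $v_n$, called the {\it outer walls}. The disks and bands are all walls, and each annulus between consecutive meridians contains one spanning arc.

\begin{lemma}
If $\gamma$ is allowable, then $X(\gamma)$ can be co-oriented so that the following hold.

(1) Every sector of a sphere flows into a wall, and the regions inside $P_n$ are taut.

(2) On the outer side of $P_n$ the sutures are two arcs whose slope is the direction at $v_n$.

(3) The sphere of a channel has two hoops, joined by an arc of slope $v'$. One is co-oriented outward and the other inward.

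(4) If the last step is a channel, we may keep only one outer wall, over either arc of slope $v_n$. Then (1) and (3) still hold, and the hoops of $P_n$ are the two holes missed by this wall. The outer suture is the arc of slope $v_{n-1}$ with the same ends as the foot of the wall.
\end{lemma}

\begin{proof}
A co-oriented pair of walls of slope $v$ {\it selects\/} one parity of slopes $x$ adjacent to $v$. It is the one for which the arcs of slopes $v$ and $x$ cut the sphere into a square touching only the positive sides of the walls and a square touching only the negative sides. Reversing one wall changes the selection. We work outward, arranging that the walls of slope $v_i$ select the parity of the directions at $v_i$. For the two innermost disks this is a free choice.

Consider an edge from $v$ to $v'$. The inner walls select the parity of $v'$, so the two squares can be co-oriented oppositely with both inner feet as diamond edges. Co-orient the outer walls so that their feet are diamond edges too. They select the parity of $v$. The sutures on the inner side have slope $v'$, and those on the outer side have slope $v$. Both squares flow into walls.

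For a channel, choose coordinates with $v=1$ and $v'=-1$, so that the possible directions are $0$ and $\infty$. View the sphere as a pillowcase with holes at the corners. The inner feet are a diagonal $\alpha_1$ of the front and the opposite diagonal $\alpha_2$ of the back. The outer feet are the remaining diagonals, $\alpha_3$ on the back and $\alpha_4$ on the front. Let $D_i$ be the wall with foot $\alpha_i$. The diagonals cut the sphere into four sectors, each with one edge on each $\alpha_i$.

The curve $\alpha_1\cup\alpha_3$ passes through two holes and separates the other two. Co-orient its two sides oppositely, in the way which makes $\alpha_1$ a diamond edge for the given co-orientation of $D_1$. Then co-orient $D_3$ so that $\alpha_3$ is a diamond edge. The walls $D_2$ and $D_4$ are attached as in (a). All four sectors flow into $D_1$ and $D_3$, and the ends of $\alpha_4$ are hoops as in (3).

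On the outer side, the sutures run from the ends of $\alpha_1$ to its crossing with $\alpha_4$, and then along the two halves of $\alpha_4$. They are two arcs of slope $0$ or $\infty$, with the parity selected by $D_3$ and $D_4$. We obtain the required direction by choosing the co-orientation of $D_4$. In the same way, the inner sutures have the slope $0$ or $\infty$ selected by $D_1$ and $D_2$, which is the direction at $v$. If $D_4$ is omitted, the outer suture is just $\alpha_1$. Either inner wall may serve as $D_1$, so (4) follows.

The region inside $P_1$ is a ball with one suture. The region between $P_i$ and $P_{i+1}$ is (annulus)${}\times I$. Its sutures consist of four vertical arcs and two spanning arcs at each end, whose slopes are the two directions at $v_i$. These directions differ by $m\neq0$ Dehn twists along the annulus. So there are two sutures, each running $|m|$ times around the solid torus, and the region is taut.
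\end{proof}

\begin{lemma}
For every rational $r\in(0,1)$ there is an allowable path from $r$ to $\infty$ whose last step is a channel from $1/2$.
\end{lemma}

\begin{proof}
The slopes which avoid one parity span a connected subgraph of the Farey graph, because the neighbors of an omitted vertex form a line in the subgraph. A shortest path in this subgraph is allowable. Suppose $a,b$ are adjacent, and $r$ lies strictly between them and does not have the parity of $b$. Let $\gamma(a,b)$ be a shortest path from $r$ to $a$ avoiding the parity of $b$. Farey edges do not cross, so its direction at $a$ lies strictly between $a$ and $b$.

The case $r=1/2$ is trivial, and by the symmetry $s\mapsto1-s$ we may assume $r<1/2$. If $r$ does not have the parity of $0$, follow $\gamma(1/2,0)$ by the channel with direction $1$ at $1/2$. Otherwise $1/(k+1)<r<1/k$ for some $k\geq2$. If $k=2$, follow $\gamma(1/2,1/3)$ by the channel with direction $0$ at $1/2$.

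If $k\geq3$, start with $\gamma(1/(k+1),1/k)$. Continue with the channel from $1/(k+1)$ to $1/(k-1)$ whose directions are $0$ and $1/k$, in that order. Then follow the edges $1/j\to1/(j-1)$ as far as $1/2$, and end with the channel with direction $1$ at $1/2$.
\end{proof}

Let $H(r)$ be the complex given by this path and Lemma 3.2(4). It has a single outer wall of slope $\infty$, on the left or the right as we choose. Its outer suture is the arc of slope $1/2$ with the same ends, and there are hoops at the other two holes. Reversing all co-orientations changes the signs of these hoops.

\section{Montesinos tangles}

Let $T=T(r_1)+T(r_2)$ be a Montesinos tangle of length 2, cut from a knot $K$ by a ball $B$. We choose coordinates so that $0<r_i<1$, and let $c$ be the curve of slope $1$ on $\bdd B$.

Take $H(r_1)$ with its outer wall on the right and $H(r_2)$ with its outer wall on the left. Join these two walls into one band, reversing the co-orientation of $H(r_2)$ if necessary. Call the result $X(T)$. It drains, and its inner regions are taut.

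From outside, the two outer spheres, the band and the tubes along its sides form a sphere with four holes, parallel to $\bdd B$. All four holes are hoops. There is one suture, formed from two arcs of slope $1/2$, and it is therefore parallel to $c$. One side of it is co-oriented outward and the other inward. Hence the four hoops have the same sign if $\lk(c,K)=\pm2$, and both signs occur if $\lk(c,K)=0$.

\begin{prop}
If $\lk(c,K)=0$ and $c$ bounds no disk in $E(K)$ outside $B$, then $K$ has a persistent branched surface.
\end{prop}

\begin{proof}
The outer region of $X(T)$ has $\chi(R_\pm)=-1$, and its sutures are $c$ and possibly some meridians. It is taut by Lemma 2.3, so Proposition 2.5 applies.
\end{proof}

When $\lk(c,K)=\pm2$, a hoop of the other sign has to be found elsewhere.

\begin{prop}
Suppose $\lk(c,K)=\pm2$. Let $B'$ be a ball disjoint from $B$ which meets $K$ in a sum $T(r)+T''$ with $0<r<1$. Suppose that

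(1) $c$ and a curve $c'\subset\bdd B'$ of integer slope $m$ cobound an annulus $A$ in $E(K)$ outside $B\cup B'$, and

(2) the curves of slopes $m$ and $m-1$ bound no disks in the exterior of $T''$.

\noindent Then $K$ has a persistent branched surface.
\end{prop}

\begin{proof}
We may assume that the four outer hoops of $X(T)$ are positive. The annulus $A$ cuts the space between $B$ and $B'$ into two balls $W_1,W_2$. Let $W_1$ be the one into which $X(T)$ is co-oriented. Since $K$ crosses each half of $\bdd B$ twice in the same direction, each $W_i$ contains two arcs of $K$ running from $B$ to $B'$.

Add the punctured sphere $\bdd B'$ to $X(T)$, co-orienting its two halves so that its four holes are positive hoops. Add $A$, co-oriented from $W_1$ to $W_2$. Then $c'$ is a diamond edge, so both halves of $\bdd B'$ flow into $A$.

Attach the other end of $A$ to the positive part of the outside of $X(T)$, along a curve parallel to the suture. This curve runs close to $\alpha_1$ on the two outer spheres, and close to the two strings on the band. The sink direction along it points into the thin strips which it cuts off. The strips on the band are walls, and those on the spheres flow across $\alpha_1$ into walls. So the complex still drains. The region in each $W_i$ has $\chi(R_\pm)=-1$, and its sutures are a copy of $c$ and two meridians. All of them link $K$, so the region is taut by Lemma 2.3.

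Now put $H(r)$ in $T(r)$, with its outer wall on the left. Extend this wall until it meets $\bdd B'$ in the left arc of slope $\infty$, which crosses $c'$ once. Both co-orientations of $H(r)$ are allowed by (a). Choose one for which $H(r)$ has a negative hoop. The resulting frame drains.

The only region left to check is the exterior of $T''$. On the outer sphere of $H(r)$ its suture is an arc of slope $1/2$. On $\bdd B'$ the suture $c'$ is diverted along the foot of the wall, and becomes an arc of slope $m\pm1/2$. These arcs close up to a curve of slope $(m\pm\frac12)-\frac12$ on the boundary of $T''$. Any other sutures are meridians, and $\chi(R_\pm)=-1$. By (2) and Lemma 2.3 the region is taut. Apply Proposition 2.5.
\end{proof}

\begin{thm}
A knot $K$ which contains two disjoint essential Montesinos tangles of length 2 has a persistent branched surface. In particular it is persistently foliar.
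\end{thm}

\begin{proof}
Let $T,T'$ be the tangles and $c,c'$ their curves of slope $1$. By Proposition 4.1 we may assume that both curves have linking number $\pm2$ with $K$. Co-orient $X(T)$ and $X(T')$ so that their outer hoops have opposite signs.

The region between them has $\chi(R_\pm)=-2$. Its sutures are $c$, $c'$ and possibly some meridians, and none of them bounds a disk. If the region is taut, Proposition 2.5 applies to $X(T)\cup X(T')$.

Otherwise the sutures bound annuli, by Lemma 2.3. Comparing linking numbers with $K$ shows that $c$ cobounds an annulus with $c'$. Write $T'=T(r_1')+T(r_2')$. The only essential curve on the punctured boundary sphere of $T(r_2')$ which bounds a disk in its exterior has slope $r_2'\in(0,1)$. So Proposition 4.2 applies with $m=1$ and $T''=T(r_2')$.
\end{proof}

\begin{cor}
A Montesinos knot of length 3 has a persistent branched surface unless it is equivalent to $K(1/q_1,1/q_2,1/q_3,-1)$ with $q_i\geq2$.
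\end{cor}

\begin{proof}
Write $K=K(r_1,r_2,r_3,n)$ with $r_i=p_i/q_i\in(0,1)$, and let $T=T(r_1)+T(r_2)$. The complementary tangle is rational, and its strings have slope $\rho=-(r_3+n)$ on $\bdd B$. Put
$$d=\Delta(1,\rho)=|p_3+(n+1)q_3|\geq1.$$
Then $c$ bounds no disk outside $B$. If $d$ is even, each side of $c$ contains both ends of an outer string, so $\lk(c,K)=0$. By Proposition 4.1 we may therefore assume that $d$ is odd and $\lk(c,K)=\pm2$.

Suppose $d\geq3$. Choose coordinates on the complementary ball in which $c$ has slope $\infty$ and the tangle has slope $a/d$ with $1<a<d$. This is possible since $a$ may be replaced by $d-a$. Now apply $s\mapsto1/s-\lfloor d/a\rfloor$. The tangle becomes $T(r)$ with $0<r<1$, and $c$ has an integer slope $m\leq-1$. Proposition 4.2 applies, with $T''=T(0)$ and $A$ a product annulus.

Finally, $d=1$ means that $n=-1$ and $p_3=1$, or that $n=-2$ and $p_3=q_3-1$. Any of the three tangles can play the role of $T(r_3)$. If $d=1$ for all three, then $K$ is $K(1/q_1,1/q_2,1/q_3,-1)$ or its mirror image.
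\end{proof}

\section{The exceptional family}

Let $K=K(1/q_1,1/q_2,1/q_3,-1)$ with $q_i\geq2$. As $K$ is a knot, exactly one $q_i$ is even, say $q_1$. Draw $K$ with the column $T(1/q_2)$ on the left, the tangle $T(1/q_1-1)$ in the middle and the column $T(1/q_3)$ on the right. Each string of the middle tangle returns to the side it came from. Hence the two strings of the left column are oriented the same way, and the two strings of the right column are both oriented the opposite way.

\begin{prop}
If $q_1\geq4$ then $K$ has a persistent branched surface.
\end{prop}

\begin{proof}
Replacing the middle tangle by $T(-1)$ gives the $(q_2,-1,q_3)$ pretzel knot. Let $F$ be its genus one Seifert surface, made of two disks and three twisted bands, and let $Y$ be the complementary sutured manifold.

In the middle tangle of $K$, follow the edges through $1/j-1$ for $j=q_1,\dots,3$. Then take the channel from $-2/3$ to $0$ with directions $-1/2$ and $-1$, in that order. This path is allowable. Its outer walls have slope $0$ and its outer sutures have slope $-1$, exactly as on the boundary of a neighborhood of the middle band of $F$. We can therefore replace that band by the complex of the path. The result is a frame for $K$ which has a hoop, and whose outer region is $Y$.

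Let $D\subset Y$ be the disk given by the region of the diagram between the left and middle columns. Its boundary crosses the left band in cocores $\kappa_1,\dots,\kappa_{q_2}$, which lie alternately on the two sides of $F$. It goes once around the tube between $\kappa_j$ and $\kappa_{j+1}$. The left and middle columns have opposite handedness, so the rest of $\bdd D$ can be pushed off the tube. Then $\kappa_1$ and $\kappa_{q_2}$ become the ends of a single arc, which lies on one side of $F$ and runs once along the middle band.

Attach $D$ with either co-orientation. Each arc of $\bdd D$ on $Q$ forms a meridian with the short segment of $\bdd F$ between its ends, so we again have a frame.

{\it The frame is taut.} The disk $D$ cuts $Y$ into a solid torus. On one side of $F$, its boundary consists of the parallel cocores $\kappa_2,\kappa_4,\dots,\kappa_{q_2-1}$. Thus after the decomposition one of $R_\pm$ is an annulus, whose core is a push-off of the core of the annulus in $F$ formed by the middle and right bands. The latter annulus has $(q_3-1)/2\neq0$ full twists, so the two cores are linked. The sutures are therefore homotopically nontrivial in the solid torus.

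{\it The frame drains.} Every piece into which $\bdd D$ cuts the remaining part of $F$ is a wall, and $D$ flows into these pieces. On the sphere of the channel, $\bdd D$ is an arc from $\alpha_3$ to $\alpha_4$ which misses the sutures. It can be isotoped into one of the four sectors, and it cuts that sector into two parts which both flow across $\alpha_3$.

{\it Both signs occur.} Straighten the left band into a vertical strip. Then $D$ is a spiral ramp around it, co-oriented upward or downward as we choose. The sink directions along consecutive cocores are opposite. The meridian between $\kappa_j$ and $\kappa_{j+1}$ is a hoop exactly when both of them point into the piece between the cocores. Hence one of the first two meridians is a hoop, and it points upward or downward with $D$. Both strings of the column have the same direction, so we can give this hoop either sign. Proposition 2.5 applies.
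\end{proof}

When $q_1=2$, the knot is the $(q_2,-2,q_3)$ pretzel knot. Here we verify Definition 2.1 directly.

\begin{prop}
If $q_1=2$ and $q_2,q_3\geq5$ then $K$ has a persistent branched surface.
\end{prop}

\begin{proof}
Let $C,C'$ be horizontal circles around the left and right columns. They bound disks $G,G'$ which meet $K$ twice each, and which we co-orient upward. Thicken the disks to cylinders $V,V'$ containing the two columns. Outside the cylinders $K$ consists of four arcs:
\begin{itemize}
\item $t$ joins the tops of $V$ and $V'$, and $b$ joins their bottoms;
\item $a$ joins the top of $V$ to its bottom, and $a'$ does the same for $V'$.
\end{itemize}
The arcs $a,a'$ form the middle column. Orient $K$ so that the cyclic order is $t,a,b,a'$. Then $G$ gives two consecutive negative hoops and $G'$ gives two positive ones. Co-orient $Q$ by the rule $(*)$.

{\it Two product disks.} Cut $E(K\cup C\cup C')$ along $G\cup G'$, and regard the tori around $C,C'$ as sutures. The complement of $V\cup t\cup V'\cup b$ is (annulus)${}\times I$, and in it $a\cup a'$ is a 2-braid with one full twist. So the cut manifold is a product sutured manifold $R\times I$, where $R$ is a sphere with four holes corresponding to $C,C',a,a'$. Its top consists of the upper sides of $G,G'$ and the tube around $t$. Its bottom consists of their lower sides and the tube around $b$.

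The meridians of $t$ and $b$ project to curves in $R$ which separate $\{C,a\}$ from $\{C',a'\}$, and which differ by the full twist of $a$ and $a'$. In suitable coordinates they have slopes $1/0$ and $1/2$. The two arcs of slope $1$ cross each of them once, and join $C$ to $a'$ and $C'$ to $a$. Let $D,D'$ be the product disks over these arcs. Attach them to $Q\cup G\cup G'$ as in (a). The complementary region becomes a product (annulus)${}\times I$.

The disks $D,D'$ meet the upper side of $G$ in an arc from $C$ to one hole and an arc between the two holes. Since $q_2$ is odd, they meet its lower side in an arc from $C$ to the other hole and a second arc between the holes. We make these four arcs disjoint, so that they cut $G$ into two hexagons and a strip. The same applies to $G'$.

{\it Filling in $C$ and $C'$.} The disk $D$ meets $\bdd V$ in an arc from $t$ to $b$ which crosses $C$ once. Its slope is thus $1/k$ with $k$ even. It meets $\bdd V'$ in the two arcs of slope $0$. Replace the left column by $T(1/k)$ and the right column by $T(0)$. We obtain the $(2,k-2)$ torus link, and $D$ extends to a disk bounded by one component and disjoint from the other. Therefore $k=2$.

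It follows that, with the strings in $V$ straightened, the arc $e=D\cap\bdd N(C)$ makes $q_2-2$ half turns along $C$. Its ends cut the longitude $G\cap\bdd N(C)$ into two halves. A meridian of $C$ is obtained by following $e$ with $q_2-2$ of these halves. Co-orient $D$ so that this closed path is smooth in the boundary train track. Write $q_2-2=2h+1$, where $h\geq1$. The track then carries the meridian with the positive weights $1,h,h+1$, the weight $1$ being on $e$.

Splitting the large branch replaces $h$ by $h-1$, and for $h=1$ it produces the meridian itself. Following [Li2], extend the branched surface into $N(C)$ by the trace of these $h$ splittings, and cap it off with a meridian disk. Do the same at $C'$, and call the result $\Sigma$. The two bigons complementary to the tracks sweep out product pieces, so the outer region is still a product (annulus)${}\times I$. The only other region is $N(K)$, with two meridional sutures. Thus (P1) and (P2) hold, and there is no trivial bubble.

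{\it There is no sink disk.} Each face of $Q$ flows forward across the hoop at its end. The disks $D,D'$ flow into $Q$. Each of the three pieces of $G$ touches both hoops of $G$, so it flows into $Q$ across the second one. The same holds for $G'$. A sector created by a splitting flows into its older neighbors. The two meridian disks belong to the sectors containing $D$ and $D'$. This proves (P3).

{\it Condition (P4).} Consider the weights of a surface as in (P4). The tube around $a'$ is a single face, lying on both sides of an edge of $D$. Hence $w(D)=0$, and the surface has no boundary on the cusp along this edge. The same holds for $D'$ and $a$. Each of the two sutures of the product region runs along one of these two edges, so the weight inequalities are equalities along both sutures.

The weights inside $N(C)$ are then multiples of $w(D)$, so they vanish. Hence so do the weights of the two hexagons of $G$. The strip of $G$ differs from a hexagon by $\pm w(D')=0$. Likewise all weights vanish on $G'$ and inside $N(C')$. Finally, every face of $Q$ leads forward into $G$ or $G'$, so it has weight $0$.
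\end{proof}

\section{Arborescent knots}

A sum of two tangles along a twice punctured disk is {\it nontrivial\/} if neither summand is a rational tangle whose slope has $\Delta\leq1$ with the boundary of the disk. Arborescent tangles are built from rational tangles by nontrivial sums. We use two standard facts [BS, Wu1]. First, the punctured boundary sphere of a nontrivial sum of arborescent tangles is incompressible in its exterior. Second, a prime arborescent knot is a 2-bridge knot, a Montesinos knot of length 3, or the union of two such nontrivial sums.

\begin{thm}
For a nontrivial prime arborescent knot $K$ the following are equivalent.

(1) $K$ has a persistently laminar branched surface.

(2) $K$ is persistently foliar.

(3) No nontrivial surgery on $K$ is an L-space.

(4) $K$ is not equivalent to the $(2,n)$ torus knot or the $(-2,3,n)$ pretzel knot for any odd $n\geq3$.

When these hold, the branched surface in (1) can be chosen co-oriented.
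\end{thm}

\begin{proof}
Assume (4). We construct a persistent branched surface. By Lemma 2.2 this gives (1), (2) and the last assertion.

Suppose $K=T_1\cup T_2$, where both tangles are nontrivial sums. If $T_1=T_3+T_4$ with $T_3$ not rational, then $K=T_3\cup(T_4+T_2)$ is again a union of this kind. Repeating this, we find an essential Montesinos tangle of length 2 inside $T_1$. There is likewise one inside $T_2$, so Theorem 4.3 applies.

Suppose $K$ is a Montesinos knot of length 3. Corollary 4.4 and Propositions 5.1 and 5.2 cover every case except those equivalent to $K(1/2,1/3,1/n,-1)$. This is the $(-2,3,n)$ pretzel knot.

Suppose $K$ is a 2-bridge knot other than a torus knot. Here the argument is Delman's. Up to equivalence, $K$ is the union of two rational tangles whose strings have slopes $a/b$ and $0$ on a common sphere, with $a,b$ odd and $a>b>1$. After an integer shift, the slopes are $r\in(0,1)$ and an integer $m\leq-1$.

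Take the path of Lemma 3.3 from $r$ to $\infty$, and let its direction at $\infty$ be whichever of $0,1$ has the parity of $m$. Continue with the edge from $\infty$ to $m$. This path is allowable. Cap its outer walls with the two disks in the other tangle, to get a taut frame which drains. The parity of $\infty$ differs from those of $r$ and $m$, so $K$ crosses the sphere of the last channel in the same direction at both hoops. By Lemma 3.2(3) the hoops have opposite signs, and Proposition 2.5 applies.

We noted in the introduction that (2) implies (3). It remains to show that (1) and (3) fail for the knots excluded in (4). Each of them has a nontrivial surgery $M$ which is an L-space and is Seifert fibered over $S^2$ with at most three singular fibers. For the torus knots, which include the $(-2,3,3)$ and $(-2,3,5)$ pretzel knots, take a lens space surgery. For the $(-2,3,n)$ pretzel knot with $n\geq7$, take the slope $2n+5$ [BH, OS2]. So (3) fails.

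By Brittenham [Br], an essential lamination in such a Seifert fibered space yields a foliation transverse to the fibers. That foliation is taut, and it is co-orientable because the base is orientable. This is impossible in an L-space. So $M$ contains no essential lamination, and (1) fails.
\end{proof}

Delman and Roberts [DR3] proved that a connected sum is persistently foliar if one summand is, or if all summands are fibered. The knots excluded in (4) are fibered. Hence all composite arborescent knots are persistently foliar as well.

A branched surface is {\it genuine\/} if some complementary region is not an $I$-bundle. Wu [Wu2, Theorem 6.7] showed that a Montesinos knot of length 3 has a genuine persistently laminar branched surface unless it is equivalent to $K(1/q_1,1/q_2,p_3/q_3,n)$ with $q_i\geq2$, where either $n=0$ and $p_3=1$, or $n=-1$ and $p_3\in\{1,2,q_3-1\}$.

\begin{cor}
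The exceptions with $n=0$, and those with $p_3=q_3-1$ and $q_3\geq5$ odd, have genuine persistently laminar branched surfaces.
\end{cor}

\begin{proof}
When $n=0$, reorder the tangles so that $q_3$ is odd. In both cases the number $d$ in the proof of Corollary 4.4 is even and at least 4, so the branched surface of Proposition 4.1 is persistent. Its outer region is the exterior of a rational tangle with the single suture $c$, and $R_\pm$ are once punctured tori. If this region were an $I$-bundle, attaching a 2-handle along $c$ would give $T^2\times I$. But the result is the exterior of a 2-bridge link of determinant $d>2$, which is not the Hopf link.
\end{proof}

\end{document}
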